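\documentclass[amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\curl}{\nabla\times}
\newcommand{\Imm}{\mathrm{Im}\,}

\begin{document}

\title{Dilute magnetic topological semiconductors: What carries the current at the infinite variance fixed point?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether random magnetic moments can turn an insulator into a conductor is a basic question for magnetically doped topological insulators \cite{DMS,TI}. From a two-loop analysis, Kim, Jho and Kim \cite{KJK} proposed that ferromagnetic clusters drive a massive Dirac band to a fixed point with zero mass $m$ and infinite disorder variance $\Gamma$. They left the nature of this fixed point and its transport coefficients open. We solve the limit $\Gamma\to\infty$ for clusters of finite size, at every value of $M=m/\sqrt\Gamma$, without replicas or a loop expansion. The density of states and the Kubo conductivity have leading terms of order $\sqrt\Gamma$. We prove exact formulas for both in terms of a classical flow along the curl of the local Weyl node position. For short-range Gaussian disorder, the limiting system is a gapless insulator at large $M$. At $M=0$ the mass drops out, and the conductivity averaged over frequencies of order $\eta$ is at least of order $\sqrt{\Gamma\eta}$, so the fixed point is not an insulator. Conduction in this limit is thus controlled by the spreading of field lines, which percolation of Weyl islands does not guarantee.
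\end{abstract}

\maketitle

Magnetic doping has long been used to control carriers in semiconductors \cite{DMS}. In a narrow-gap material with strong spin-orbit coupling it also changes the band topology, because an exchange field larger than the Dirac mass produces a pair of Weyl nodes \cite{BB}. Kim, Jho and Kim \cite{KJK} described frozen ferromagnetic clusters as a random chiral gauge field and found a renormalization group flow toward $(m=0,\Gamma=\infty)$. They conjectured that this fixed point is a metal made of Weyl islands. The flow is not controlled there, since the mass decreases only where the two-loop term exceeds the lower orders combined.

Weak disorder is now much better understood, through $\varepsilon$ expansions \cite{Roy} and the theory of rare regions \cite{Fu,Wilson}. For strong disorder, the available tools are the self-consistent Born approximation \cite{Klier}, sigma models and anomaly arguments \cite{AB,Yi}, and numerics for one massless node in a random vector potential \cite{Sbierski}. To our knowledge, no controlled value of the density of states or the conductivity at the infinite variance fixed point has been published.

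Here we obtain both exactly, along with the whole crossover from that fixed point to the insulator. The expansion parameter is the inverse of the disorder strength. A strong exchange field acts on the Weyl nodes as a strong pseudomagnetic field, and only its chiral Landau levels survive at low energy. Both chiralities then move in the same direction, so neither a fixed mass nor a scalar potential can reflect them.

Several ingredients come from earlier work. Chiral pseudo-Landau levels and their relation to Fermi arcs are described in Refs.~\cite{LYQ,Grushin,Pikulin}. Savale \cite{Savale} proved a sharp local Weyl law and a trace formula over closed field lines for the massless operator on a compact contact manifold, where the field never vanishes. Drouot \cite{Drouot} proved that wave packets follow band crossings in two dimensions, and our local velocity is the analog of his. Transport by wandering field lines is a classical idea in plasma physics \cite{JP}. The disordered massive problem also contains island boundaries, where the nodes annihilate, and zeros of the field. We control these regions, derive the Kubo conductivity, and bound the spreading of the random field lines.

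Our model is the Dirac Hamiltonian of Ref.~\cite{KJK} with a smooth exchange field,
\begin{equation}
H=\bm\alpha\cdot\bm p+\lambda\,[\,M\tau^x+\bm\sigma\cdot\bm b(x)\,]+V(x),\qquad \bm\alpha=\tau^z\bm\sigma . \label{H}
\end{equation}
We set $\hbar$, the Dirac velocity and the cluster size to one. The number $M\ge0$ is fixed and $\lambda\to\infty$. The Hermitian $4\times4$ matrix $V$ may contain a fixed mass $m\tau^x$, potential disorder, or both. The main example is the Gaussian ensemble
\begin{equation}
b_j=q*W_j , \label{Gauss}
\end{equation}
where the $W_j$ are independent white noises. The cluster profile $q$ is smooth, radial and compactly supported, with $\int q=1$. The variance of the chiral gauge field is then $\Gamma=\lambda^2$. The fixed point of Ref.~\cite{KJK} corresponds to $M=0$, $V=m\tau^x$.

The Weyl islands form the set $\mathcal W=\{|\bm b|>M\}$, which we take to be all of space if $M=0$. On $\mathcal W$ the nodes lie at $\pm\lambda\bm k$, where $\bm k=v\bm b$ and $v=(1-M^2/|\bm b|^2)^{1/2}$. Define
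\begin{equation}
\bm B=\curl\bm k,\qquad \rho=\frac1{2\pi^2}\Bigl(B_\perp^2+\frac{B_\parallel^2}{v^2}\Bigr)^{1/2},\qquad \bm u=-\frac{\bm B}{2\pi^2\rho}, \label{flow}
\end{equation}
with components taken relative to $\hat{\bm b}=\bm b/|\bm b|$. Put $\rho=0$ outside $\mathcal W$, and let $X_t(x)$ be the flow of $\bm u$.

To state the hypotheses, extend $v$ to all of space by $v^2=\min\{1,|1-M^2/|\bm b|^2|\}$. With $\kappa=\hat{\bm b}\cdot\curl\bm b$, set
\begin{equation}
\bm F=v^2\,\curl\bm b+(1-v^2)\,\nabla|\bm b|\times\hat{\bm b},\qquad
\Omega^2=|\bm F|^2+v^2(1-v^2)\kappa^2,\qquad \Theta=\Omega^{-1/2}|\bm F|^{-2}. \label{F}
\end{equation}
On $\mathcal W$ one has $\bm F=v\bm B$, $\Omega=2\pi^2v\rho$ and $\bm u=-\bm F/\Omega$. The last formula defines $\bm u$ elsewhere. Writing $\langle\cdot\rangle$ for the disorder average, we assume the following.
\begin{itemize}
\item[(H1)] The fields $\bm b$ and $V$ are smooth and jointly stationary, and their $C^2$ norms on a unit ball have all moments.
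\item[(H2)] $\langle(\Theta/v)^{1+\delta}\rangle<\infty$ for some $\delta>0$.
\item[(H3)] Almost surely, the closed orbits of $\bm u$ in $\mathcal W$ have zero volume.
\end{itemize}
The Gaussian ensemble satisfies these conditions for every $M\ge0$ (Appendix A).

Our first result is the averaged density of states per unit volume,
\begin{equation}
\lim_{\lambda\to\infty}\lambda^{-1}N(E)=\langle\rho\rangle . \label{DOS}
\end{equation}
The limit holds after integration against any continuous, exponentially decaying function of $E$. It is independent of $E$ and $V$. For the Gaussian ensemble at $M=0$ it reads
\begin{equation}
N(E)\simeq\frac{\sqrt\Gamma}{2\pi^2}\,\langle|\curl\bm b|\rangle=\frac{2a\sqrt\Gamma}{\pi^{5/2}},\qquad a^2=\int(\partial_1q)^2 .
\end{equation}
The clean gap is filled uniformly, whatever the size and sign of the fixed mass $m$.

Our second result is the Kubo conductivity. At any fixed Fermi energy and any fixed positive temperature,
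\begin{equation}
\lim_{\lambda\to\infty}\lambda^{-1}\,\mathrm{Re}\,\sigma_{jj}(\omega)=e^2\int_0^\infty dt\,\cos(\omega t)\,C_j(t),\qquad
C_j(t)=\bigl\langle\rho(0)\,u_j(0)\,u_j(X_t(0))\bigr\rangle . \label{Kubo}
\end{equation}
Both sides are measures in $\omega$, tested against continuous functions of compact support. The right side is independent of $V$, the Fermi energy and the temperature. Equations (\ref{DOS}) and (\ref{Kubo}) are proved in Appendices B--D.

Our third result concerns low frequencies. Let
\begin{equation}
\bar\sigma(\eta)=\sum_j\int_0^\infty dt\,e^{-\eta t}C_j(t) .
\end{equation}
This is the trace of the limiting conductivity, in units of $e^2\lambda$, averaged with a Lorentzian of width $\eta$. For the Gaussian ensemble there are positive constants $M_0$, $c_0$ and $c_M$ such that, for small $\eta$,
\begin{align}
\bar\sigma(\eta)&\le c_M\,\eta && (M\ge M_0), \label{ins}\\
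\bar\sigma(\eta)&\ge c_0\,\eta^{1/2} && (M=0). \label{met}
\end{align}
Since $\langle\rho\rangle>0$ for every $M$, Eq.~(\ref{ins}) describes a gapless insulator with finite polarizability. Equation (\ref{met}) shows that the polarizability is infinite at the fixed point. In particular, the squared localization length defined by
\[
\xi_{\rm loc}^2=\frac1{\pi e^2\lambda\langle\rho\rangle}\sum_j\int_{|\omega|<1}\frac{\mathrm{Re}\,\sigma_{jj}(\omega)}{\omega^2}\,d\omega\ \in[0,\infty]
\]
tends to infinity as $\Gamma\to\infty$ at every fixed mass.

For lamellar domains we can prove more. Suppose that (H1)--(H3) hold and that $\bm b=(-1)^nb_0\hat{\bm x}$ on the planes $z=z_0+n$, with $z_0$ uniform in $[0,2)$. The disorder between the planes is otherwise arbitrary. For $M<b_0$, the limit (\ref{Kubo}) for $\sigma_{yy}$ contains a Drude peak $\pi e^2\mathcal D\,\delta(\omega)$ with
\begin{equation}
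\mathcal D\ge\frac{b_0^2-M^2}{\pi^4\langle\rho\rangle}. \label{Drude}
\end{equation}
If $|\bm b|\le b_0$ everywhere, then $\rho=0$ for $M>b_0$, so the limiting system has an insulator-metal transition exactly at $M=b_0$. An example is the helix $\bm b=b_0(\cos\pi(z-z_0),\sin\pi(z-z_0),0)$, for which Eq.~(\ref{Kubo}) gives $\mathcal D=(b_0^2-M^2)/4\pi b_0$. Equations (\ref{ins})--(\ref{Drude}) are proved in Appendix E.

These results confirm that the mass is irrelevant at infinite variance, but they change the picture of conduction. An electron cannot explore a whole Weyl island, because it is tied to one line of $\curl\bm k$. For collinear moments, $\bm b\parallel\hat{\bm z}$, these lines stay in planes of constant $z$, however well the islands percolate. The propagation law (\ref{Egorov}), which does not need (H2) or (H3), keeps low-energy wave packets in those planes. This is consistent with the absence of a diffusive phase for single-component vector disorder in the numerics of Ref.~\cite{Sbierski}.

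The limit $\lambda\to\infty$ is taken before $\omega\to0$, so we do not prove the existence of extended states at finite $\Gamma$. For the Gaussian ensemble we also do not prove that $\bar\sigma(0^+)>0$, and we do not locate the end of the insulating regime within $[0,M_0]$. Equation (\ref{Kubo}) turns these last two questions into classical ones. The finite cluster size is essential. A time component of the chiral gauge field, which exchange coupling does not produce, is allowed only within $V$.

The theory can be tested with local probes. Appendix C shows that the local density of states at low energy is $\lambda\rho(x)$. A large nonuniform cluster should therefore show a flat spectrum around the node, where Ref.~\cite{KJK} anticipated a V-shaped pseudogap. The height of this plateau grows as the inverse square root of the distance to the island boundary.

In summary, the leading spectral and transport coefficients of the strongly disordered Dirac semiconductor are given by the flow (\ref{flow}), for every ratio $m/\sqrt\Gamma$. For Gaussian clusters, a large ratio gives a gapless insulator. The infinite variance fixed point has a flat density of states, no memory of the mass, and a conductivity bounded below by Eq.~(\ref{met}).

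\appendix

\section{From exchange fields to a flow of field lines}

We write $A\lesssim B$ for $A\le CB$. The constant $C$ is independent of $\lambda\ge1$ and may depend on $M$. Up to the end of Appendix C\,1, it grows at most polynomially with the $C^2$ norms of $\bm b$ and $V$ within distance two of the point considered. By (H1), (H2) and H\"older's inequality, $C\Theta/v$ has a finite mean and is almost surely locally integrable. We use the standard facts that $H$ is essentially self-adjoint on $C_c^\infty$ and that $e^{itH}$ propagates at speed at most one \cite{Chernoff}.

The functions $v^2$, $\bm F$ and $\Omega^2$ are locally Lipschitz. Put $s=|\bm u|=|\bm F|/\Omega$. From $\bm F\cdot\hat{\bm b}=v^2\kappa$ we get $v\le s\le1$. Also, either $s\ge1/\sqrt2$ or $v|\kappa|\ge\Omega/\sqrt2$. Therefore
\begin{equation}
\Omega\lesssim s,\qquad \Theta=\Omega^{-5/2}s^{-2}. \label{s}
\end{equation}

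On the regular set $\mathcal R=\mathcal W\cap\{\Omega>0\}$, the field $\bm u$ is smooth. Its flow preserves $\rho\,d^3x$ because $\nabla\cdot\bm B=0$. Along an orbit,
\[
\Bigl|\frac{d}{dt}\ln\Omega^2\Bigr|\lesssim\Omega^{-2},\qquad \frac{d}{dt}\ln v^2=-\frac{(\curl\bm b)\cdot\nabla v^2}{\Omega}.
\]
The function $\rho\,\Omega^{-2}\lesssim\Theta/v$ is locally integrable. By invariance of $\rho\,d^3x$, the integral of $\Omega^{-2}$ over any bounded time interval is finite along almost every orbit. Hence almost every orbit stays in $\mathcal R$ for all times. The same invariance, together with stationarity, shows that $\bm u(X_t(0))$ is a stationary process under the weight $\rho(0)$. Thus
\[
C_j(t)=\int e^{i\omega t}S_j(d\omega)
\]
for a finite, positive, even measure $S_j$.

We now check the hypotheses for the ensemble (\ref{Gauss}). Condition (H1) is standard. The nine derivatives $\partial_ib_j(0)$ are independent of each other and of $\bm b(0)$, and have variance $a^2$. In a frame with $\hat{\bm b}=\bm e_3$,
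\begin{equation}
\bm F=(\partial_2b_3-v^2\partial_3b_2,\ v^2\partial_3b_1-\partial_1b_3,\ v^2\kappa),\qquad \kappa=\partial_1b_2-\partial_2b_1 . \label{Fframe}
\end{equation}
Given $\bm b(0)$, the variables $F_1$, $F_2$ and $\kappa$ are independent Gaussians with variances in $[a^2,2a^2]$. Use $\Omega\ge v|\kappa|$ and average over $F_1$ and $F_2$. This bounds $(\Theta/v)^{1+\delta}$ by a constant times
\[
v^{-3(1+\delta)/2-4\delta}\,|\kappa|^{-(1+\delta)/2-2\delta}.
\]
Since $v^2$ vanishes linearly at $|\bm b|=M$, this is integrable for $\delta=1/20$. So (H2) holds.

For (H3), take a realization whose orbit through $0$ is closed. For nearby fields and nearby periods, the transverse displacement after one turn is a $C^1$ function of $\bm b\in C^3$. Its derivative is nonzero. Indeed, take coordinates $(t,y_1,y_2)$ in which $\bm u=\partial_t$ and the orbit is $y=0$. The variation $\delta k=\chi\,y_2\,dt$, with a small bump $\chi\ge0$, pushes the orbit along $y_1$, and the map $\bm b\mapsto\bm k$ is invertible on $\mathcal W$.

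The shifts $q*f$ with $f\in L^2$ include all polynomials on any ball, so they are dense in $C^3$. The derivative is therefore nonzero along one such shift. Each line in that direction meets the closing condition at most once in a small neighborhood, while the conditional law on the line has a density. Countably many neighborhoods cover all cases. Hence the orbit through $0$ is closed with probability zero, which is (H3).

\section{Chiral motion at strong exchange fields}

\subsection{The local Weyl operator}

Fix a phase-space point $\zeta=(x_1,\bm\xi)$ and put $y=x-x_1$. Dropping $V$ and linearizing $\bm b$ at $x_1$ turns $H$ into
\[
H_1=\lambda h(\zeta)+L,\qquad h=\bm\alpha\cdot\bm\xi+M\tau^x+\bm\sigma\cdot\bm b(x_1),\qquad L=\bm\alpha\cdot(\bm p-\lambda\bm\xi)+\lambda\,\bm\sigma\cdot(y\cdot\nabla)\bm b(x_1).
\]
Choose $\bm e_3=\hat{\bm b}(x_1)$. The matrices $\bm\gamma=(\tau^z\sigma^x,\tau^z\sigma^y,\sigma^z)$ obey the Pauli algebra. They commute with $\mu^z=\tau^z$ and $\mu^x=\tau^x\sigma^z$, and
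\[
h=\gamma_1\xi_1+\gamma_2\xi_2+\gamma_3\,(|\bm b|+\xi_3\mu^z+M\mu^x).
\]
Let $P$ project on the negative eigenspace of $\xi_3\mu^z+M\mu^x$, and let $Q=1-P$. Then $|h|\ge M$ on the range of $Q$. On the range of $P$, $|h|$ takes its smallest value $G$, where
\begin{equation}
G(\zeta)^2=\xi_1^2+\xi_2^2+\Bigl(|\bm b|-\sqrt{\xi_3^2+M^2}\Bigr)^2 . \label{G}
\end{equation}

With $c=\xi_3/\sqrt{\xi_3^2+M^2}$ we have $P\mu^zP=-cP$. Consequently $P\bm\alpha P=(\gamma_1,\gamma_2,-c\gamma_3)$, and
\[
D=PH_1P=\bm\gamma\cdot\bm w,\qquad w_{1,2}=p_{1,2}-c\lambda\,y\cdot\nabla b_{1,2},\qquad w_3=-cp_3+\lambda\,y\cdot\nabla b_3+\text{const}.
\]
Direct computation gives $i[w_i,w_j]=\lambda\epsilon_{ijk}\beta_k$ and
\begin{equation}
D^2=\bm w^2+\lambda\,\bm\gamma\cdot\bm\beta,\qquad
\bm\beta=(\partial_2b_3-c^2\partial_3b_2,\ c^2\partial_3b_1-\partial_1b_3,\ -c\kappa). \label{D2}
\end{equation}
Hence $D^2\ge\lambda|\bm\beta|$ on the subspace $\bm\gamma\cdot\hat{\bm\beta}=1$, which $D^2$ preserves. On the complementary subspace, $\bm\gamma$ compresses to $-\hat{\bm\beta}$. For $\phi=P\phi$ and any unit vector $\bm n$, it follows that
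\begin{equation}
|(\phi,\bm n\cdot(\bm\alpha-\bm U)\phi)|\lesssim\frac{\|\phi\|\,\|D\phi\|}{\sqrt{\lambda|\bm\beta|}},\qquad \bm U=-\frac{(\beta_1,\beta_2,-c\beta_3)}{|\bm\beta|}. \label{model}
\end{equation}
If $c^2=v^2$, Eq.~(\ref{Fframe}) shows that $|\bm\beta|=\Omega$ and $\bm U=\bm u$. Both nodes therefore have the same velocity.

\subsection{The velocity of low-energy states}

We claim the following. For each $\varepsilon\in(0,1)$ there is a constant $C_0$ such that, if $\Lambda\equiv\sqrt\lambda/\Theta\ge C_0$ and $\psi$ is supported within $r=\Omega^2/C_0$ of $x_0$, then
\begin{equation}
|(\psi,\bm n\cdot(\bm\alpha-\bm u)\psi)|\le\varepsilon s\|\psi\|^2+\frac{C_0}{\lambda\Omega s}\|H\psi\|^2 . \label{lock}
\end{equation}
Here $\Omega$, $s$, $\Theta$ and $\bm u$ are evaluated at $x_0$.

Let $A$ be large, and set
\[
\ell=\frac{A}{s\sqrt{\lambda\Omega}},\qquad G_0=\frac{A\ell}{\sqrt s},\qquad \mathcal E^2=\|H\psi\|^2+\ell^{-2}\|\psi\|^2 .
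\]
By Eq.~(\ref{s}), once $\Lambda$ is large compared with $A^3$,
\begin{equation}
1\le\lambda\ell^2\le\ell^{-1},\qquad \ell\le G_0\le A^2\Omega^2/\Lambda . \label{scales}
\end{equation}
Take a real smooth $\chi$ supported in the unit ball, with $\int\chi^2=1$. Decompose $\psi$ into cells,
\[
\phi_\zeta=\ell^{-3}\,\chi\Bigl(\frac{\bm p/\lambda-\bm\xi}{\ell}\Bigr)\,\chi\Bigl(\frac{x-x_1}{\ell}\Bigr)\psi .
\]
For every constant matrix $Y$ we have $(\psi,Y\psi)=\int(\phi_\zeta,Y\phi_\zeta)\,d\zeta$.

Let $Z_j$ be any product of $j\le2$ components of $(\lambda y,\bm p-\lambda\bm\xi)$. Then
\begin{equation}
\int\|Z_j\phi_\zeta\|^2d\zeta\lesssim(\lambda\ell)^{2j}\|\psi\|^2,\qquad
\int\|Z_jH_1\phi_\zeta\|^2d\zeta\lesssim(\lambda\ell)^{2j}\mathcal E^2 . \label{cells}
\end{equation}
These bounds follow from three observations. The position cutoff has a commutator of size $\ell^{-1}$ with $H$. On its support, $H-H_1$ is $O(\lambda\ell^2)=O(\ell^{-1})$. Finally, the commutator of $\lambda y$ with the momentum cutoff is $\ell^{-1}\le\lambda\ell$ times a cutoff of the same kind.

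Let $M>0$. Call a cell far if $G(\zeta)>G_0$. For such a cell, $\lambda G_0\|\phi_\zeta\|\le\|H_1\phi_\zeta\|+\|L\phi_\zeta\|$. Therefore
\[
\int_{\rm far}\|\phi_\zeta\|^2d\zeta\lesssim\frac{\mathcal E^2}{\lambda\Omega}+\frac{s}{A^2}\|\psi\|^2 .
\]
For the remaining, near, cells we use
\[
Q\phi_\zeta=(\lambda h)^{-1}Q(H_1-L)\phi_\zeta,\qquad DP\phi_\zeta=PH_1\phi_\zeta-PLQ\phi_\zeta ,
\]
where $h$ is inverted on the range of $Q$. Equations (\ref{scales}) and (\ref{cells}) give
\[
\int_{\rm near}\|Q\phi_\zeta\|^2d\zeta\lesssim\lambda^{-2}\mathcal E^2+\ell^2\|\psi\|^2,\qquad
\int_{\rm near}\|DP\phi_\zeta\|^2d\zeta\lesssim\mathcal E^2 .
\]

In a near cell, Eq.~(\ref{G}) gives $c^2=1-M^2/|\bm b|^2+O(G_0)$. Since $c^2\ge0$, this implies $c^2=v^2(x_1)+O(G_0)$. Moreover $|x_1-x_0|\le r+\ell$ whenever $\phi_\zeta\ne0$. Lipschitz continuity of $\bm F$ and $\Omega^2$, together with $\Omega\lesssim s$, yields
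\[
|\bm\beta|^2=\Omega^2+O(r+G_0),\qquad |\bm U-\bm u|\lesssim s\,(r+G_0)/\Omega^2 .
\]
Applying Eq.~(\ref{model}) to $P\phi_\zeta$, we bound the left side of Eq.~(\ref{lock}) by a constant times
\[
\frac{\|\psi\|\,\mathcal E}{\sqrt{\lambda\Omega}}+\frac{\mathcal E^2}{\lambda\Omega}+s\Bigl(\frac1{A^2}+\frac{r+G_0}{\Omega^2}\Bigr)\|\psi\|^2 .
\]
Since $\ell^{-1}/\sqrt{\lambda\Omega}=s/A$, choosing first $A$ and then $C_0$ large proves the claim. If $M=0$, the two blocks $\tau^z=\mp1$ of $H_1$ are exactly $D$ with $c=\pm1$. Equation (\ref{model}) then applies to every cell, and the same conclusion holds.

A partition of unity and polarization give a useful consequence. For any continuous $f$ of compact support in $\{\Omega>0\}$, and with $\bm u$ now a function of $x$,
\begin{equation}
|(\psi',f\,(\alpha_j-u_j)\psi)|\le o(1)\,\|\psi'\|_*\|\psi\|_*,\qquad \|\psi\|_*=\|\psi\|+\lambda^{-1/4}\|H\psi\| . \label{weak}
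\end{equation}

\subsection{The weight of a thin slab}

For real $\varphi$, the continuity equation reads
\begin{equation}
(\psi,\bm\alpha\cdot\nabla\varphi\,\psi)=2\,\Imm(\varphi\psi,H\psi). \label{cont}
\end{equation}
Take $\varepsilon=1/2$, $\bm n=\bm u/s$ and $d^2=8C_0/(\lambda\Omega s^2)$. We may assume $d\ge\lambda^{-1/2}$. For any offset $z_1$, let $\varphi=\tanh[(\bm n\cdot x-z_1)/d]$ and $w=\mathrm{sech}[(\bm n\cdot x-z_1)/d]$. Then $\nabla\varphi=\bm n\,w^2/d$ and $|\nabla w|\le w/d$. Applying Eq.~(\ref{lock}) to $w\psi$ in Eq.~(\ref{cont}) gives
\begin{equation}
\|w\psi\|^2\le\frac{8d}{s}\,|(\varphi\psi,H\psi)|+d^2\|H\psi\|^2 . \label{slab}
\end{equation}

For a general state, first multiply by a cutoff whose gradient is $O(\Omega^{-2})$. Since $d/(s\Omega^2)\lesssim\Lambda^{-1}$, we obtain
\begin{equation}
\bigl\|1_{|x-x_0|\le\lambda^{-1/2}}\,(H\pm i)^{-1}\bigr\|^2\lesssim\lambda^{-1/2}\,\Theta(x_0). \label{ball}
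\end{equation}
This bound is trivial when $\Lambda$ is not large, so it holds at every $x_0$.

\section{Evaluation of the density of states}

\subsection{A uniform bound}

For $\zeta=(x_0,\bm\xi)$, define the unitary map
\[
(Tg)(x)=\lambda^{3/4}e^{i\lambda\bm\xi\cdot(x-x_0)}\,g\bigl(\sqrt\lambda\,(x-x_0)\bigr).
\]
Then $T^\dagger HT=\lambda h(\zeta)+\sqrt\lambda\,L_\lambda$. The first-order operator $L_\lambda$ has coefficients that converge locally to those of $L$ at $\lambda=1$. For smooth $g$ supported in the unit ball and $n=0,1,2$,
\begin{equation}
\|(H+i)^{-n-1}Tg\|\lesssim\lambda^{-1/4}\,\Theta^{1/2}\,(1+\sqrt\lambda\,G)^{-n}\,\|g\|_{H^n}. \label{coh}
\end{equation}
The case $n=0$ is Eq.~(\ref{ball}). When $\sqrt\lambda\,G\ge1$, the induction step follows from the identity $g=(T^\dagger HT-\sqrt\lambda\,L_\lambda)(\lambda h)^{-1}g$.

Fix a real window $g_0$ of this kind with $\int g_0^2=1$, and a spinor basis $e_k$. The local density of states, smeared over the length $\lambda^{-1/2}$ and integrated against $f(E)$, is
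\[
n_\lambda(x_0;f)=\Bigl(\frac\lambda{2\pi}\Bigr)^3\int d^3\xi\,\sum_{k=1}^4\bigl(Tg_0e_k,\,f(H)\,Tg_0e_k\bigr).
\]
Put $\xi_0=||\bm b|^2-M^2|^{1/2}$. Then
\[
\Bigl||\bm b|-\sqrt{\xi_3^2+M^2}\Bigr|\ge\tfrac13\,v\,\bigl||\xi_3|-\xi_0\bigr| ,
\]
so $\int(1+\sqrt\lambda\,G)^{-4}d^3\xi\lesssim\lambda^{-3/2}/v$. Equation (\ref{coh}) with $n=2$ gives
\begin{equation}
|n_\lambda(x_0;f)|\lesssim\lambda\,\Theta/v\qquad\text{if } |f(E)|\le(1+E^2)^{-3}. \label{dom}
\end{equation}
This integrable bound controls the island boundaries and the zeros of the field. At a point with $|\bm b(x_0)|<M$, the gap $G$ is bounded below, and the same estimate gives $n_\lambda=O(\sqrt\lambda)$.

\subsection{The local limit}

Fix a realization and a point $x_0\in\mathcal R$ with $\bm b(x_0)\ne0$, whose orbit is complete and not closed. Almost every point of $\mathcal W$ qualifies. Constants may now depend on $x_0$. Take $\bm\xi=\pm\bm k(x_0)$, so that $P$ projects on $\ker h$ and $c=\pm v$.

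Let $D=PLP$ at $\lambda=1$. Rescale $y_3$ by the factor $-1/c$, rotate, and make a gauge transformation. By Eq.~(\ref{D2}), $D$ becomes the Weyl operator in a uniform field of strength $\Omega$,
\[
D=i\,\bm\gamma\cdot\hat{\bm\beta}\;\partial_t+D_\perp .
\]
Here $t$ is a linear function of $y$ with $\bm u\cdot\nabla t=1$. Let $\Pi$ project on the lowest Landau level $\ker D_\perp$. Then $D=-i\partial_t$ on the range of $\Pi$, and $D^2\ge2\Omega$ on its complement.

We show that, for $z=E+i\eta$ with fixed $\eta>0$,
\begin{equation}
\sqrt\lambda\;\Imm\bigl(Tg,(H-z)^{-1}Tg\bigr)\longrightarrow\frac12\Bigl\|\int\Pi Pg\,dt\Bigr\|^2=\pi\,\bigl(Pg,\delta(D)Pg\bigr). \label{local}
\end{equation}
It suffices to prove this along a subsequence of any given sequence.

\emph{Compactness.} Put $\psi=\lambda^{1/4}(H-z)^{-1}Tg$ and $\Psi=\lambda^{1/4}T^\dagger\psi$. The left side of Eq.~(\ref{local}) equals $\Imm(g,\Psi)=\eta\|\psi\|^2$.

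With $\varepsilon$ small, the derivation of Eq.~(\ref{slab}) also works for $\bm n\parallel\nabla t$, with $d$ of order $\lambda^{-1/2}$. Let $\chi$ be a fixed cutoff near $x_0$, and let $J=\sqrt\lambda\,\sup_{z_1}\|w\chi\psi\|^2$. Then $\|\psi\|^2\lesssim J^{1/2}$, while Eq.~(\ref{slab}) gives $J\lesssim\|\psi\|^2+J^{1/2}+1$. Thus $J$ and $\|\psi\|_*$ are bounded.

Along a subsequence, $\|\psi\|^2\to m_0$, the measures $|\psi|^2d^3x$ converge vaguely to a measure $\mathfrak m$, and $\Psi\to\Psi_\infty$ weakly in $L^2_{\rm loc}$. The norm of $\Psi_\infty$ on unit slabs in $t$ is uniformly bounded.

\emph{The limiting equation.} We have $(\sqrt\lambda\,h+L_\lambda-z/\sqrt\lambda)\Psi=g$. In the limit this gives $\Psi_\infty=P\Psi_\infty$ and $D\Psi_\infty=Pg$. In the gapped Landau levels the tempered solution is unique, and its contribution to $(g,\Psi_\infty)$ is real. In the lowest level,
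\[
\Pi\Psi_\infty(t)=\Psi_{\rm in}+i\int_{-\infty}^t\Pi Pg\,dt' .
\]
Equation (\ref{local}) follows if the incoming wave $\Psi_{\rm in}$ vanishes.

\emph{The support of $\mathfrak m$.} Equations (\ref{weak}) and (\ref{cont}) give
\[
\int(2\eta\varphi-\bm u\cdot\nabla\varphi)\,d\mathfrak m=2\eta\,m_0\,\varphi(x_0),\qquad \varphi\in C_c^\infty(\mathcal R).
\]
Choose $\varphi=\int_0^{t_1}e^{-2\eta t'}f\circ X_{t'}\,dt'$, where $f\ge0$ is supported near the orbit segment of duration $t_1$ that starts at $x_0$. Then $2\eta\varphi-\bm u\cdot\nabla\varphi\le f$. Since $t_1$ is arbitrary,
\begin{equation}
\mathfrak m\ge2\eta\,m_0\int_0^\infty e^{-2\eta t'}\,\delta_{X_{t'}(x_0)}\,dt' . \label{orbit}
\end{equation}
The right side has mass $m_0$, and $\mathfrak m$ has mass at most $m_0$. Equality therefore holds.

\emph{Absence of an incoming wave.} Let $\theta$ decrease from $1$ to $0$ on $[-2,-1]$, with $\theta'=-w_0^2$ and $w_0$ smooth. Let $\chi_r$ be a cutoff of small radius $r$ about $x_0$. Insert $\varphi=\chi_r^2\,\theta(t/R)$ into Eq.~(\ref{cont}), where $t$ is evaluated at $y=\sqrt\lambda\,(x-x_0)$. For large $R$ the source $Tg$ lies outside the support of $\varphi$, so the right side is $2\eta(\psi,\varphi\psi)\ge0$.

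With $\psi_R=w_0(t/R)\chi_r\psi$, this gives
\[
\frac{\sqrt\lambda}{R}\,(\psi_R,\bm\alpha\cdot\nabla_yt\;\psi_R)\lesssim\frac1r\int_{U_r}|\psi|^2,\qquad U_r=\{|x-x_0|\le r,\ t\le0\}.
\]
The bound on $J$ gives $\|H\psi_R\|^2\lesssim\sqrt\lambda/R+r^{-2}$. Apply Eq.~(\ref{lock}) to $\psi_R$ and let $\lambda\to\infty$. By weak lower semicontinuity,
\[
\|\Psi_{\rm in}\|^2\lesssim R^{-2}+\mathfrak m(U_r)/r .
\]

The orbit leaves $x_0$ into the side $t>0$. Because it is not closed, its first return to $U_r$ occurs at a time $t_r$ that tends to infinity as $r\to0$. Each passage lasts $O(r)$, and passages are separated by a fixed minimal time, since $\bm u(x_0)\ne0$. Equality in Eq.~(\ref{orbit}) then gives $\mathfrak m(U_r)/r\lesssim e^{-2\eta t_r}$. Letting $r\to0$ and $R\to\infty$ shows that $\Psi_{\rm in}=0$. This proves Eq.~(\ref{local}).

The right side of Eq.~(\ref{local}) is independent of $z$. Hence the spectral measure of $\lambda^{1/4}Tg$ converges vaguely to $(Pg,\delta(D)Pg)\,dE$. In $n_\lambda$, substitute $\bm\xi=\pm\bm k+\bm\nu/\sqrt\lambda$, which replaces $g_0$ by $e^{i\bm\nu\cdot y}g_0$. Equation (\ref{coh}) allows dominated convergence in $\bm\nu$. Each node contributes
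\[
\Tr\,[g_0^2\,\delta(D)]=\frac{\Omega}{2\pi}\cdot\frac1{2\pi}\cdot\frac1v=\frac\rho2 .
\]
The three factors are the Landau degeneracy, the density of states of $-i\partial_t$, and the Jacobian of the rescaling.

Thus $\lambda^{-1}n_\lambda(x_0;f)\to\rho(x_0)\int f\,dE$ for almost every $x_0$. Averaging with the bound (\ref{dom}) proves Eq.~(\ref{DOS}). Integrating over $x_0$ gives, almost surely,
\begin{equation}
\lambda^{-1}\,\Tr\,[\chi f(H)]\longrightarrow\int\chi\rho\,d^3x\int f\,dE \label{trace}
\end{equation}
for all continuous $\chi$ and $f$ of compact support.

\section{Evaluation of the current correlation function}

Let $\mathcal G=(H+i)^{-1}$. Take $\varphi\in C_c^\infty(\mathcal R)$ such that the orbits through its support exist for $|t|\le t_1$. Put
\[
Y_t=e^{itH}\varphi\,e^{-itH}-\varphi\circ X_t=\int_0^te^{it'H}\,(\bm\alpha-\bm u)\cdot\nabla(\varphi\circ X_{t-t'})\,e^{-it'H}\,dt' .
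\]
Equation (\ref{weak}) gives $\|\mathcal G^\dagger Y_t\mathcal G\|\to0$. The commutator $[H,Y_t]$ is bounded uniformly in $\lambda$, and $\|Y_t\mathcal G\|^2\le\|\mathcal G^\dagger Y_t\mathcal G\|\,\|(H+i)Y_t\mathcal G\|$. Hence
\begin{equation}
\bigl\|(e^{itH}\varphi\,e^{-itH}-\varphi\circ X_t)\,(H\pm i)^{-1}\bigr\|\longrightarrow0 . \label{Egorov}
\end{equation}

We also need a trace-norm bound. For $f$ and $\chi$ in $C_c^\infty$, choose a real Schwartz function $f_1$ with $f_1\ge1$ on the support of $f$ and with compactly supported Fourier transform. Finite propagation speed gives $f_1(H)\chi=\tilde\chi f_1(H)\chi$ for a larger cutoff $\tilde\chi$. By Eq.~(\ref{dom}),
\begin{equation}
\|f(H)\chi\|_1\le\|f\|_\infty\,\|f_1(H)\tilde\chi\|_2\,\|f_1(H)\chi\|_2=O(\lambda). \label{S1}
\end{equation}
The same bound holds for $f(H)\chi(H-i)$, by commuting $H$ through $\chi$.

Now take $f,g\in C_c^\infty(\mathbb R)$, write $g(E)=\int\hat g(t)e^{itE}dt$, and consider
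\[
I(\chi)=\Tr\,[f(H)\,\chi\,\alpha_j\,g(H)\,\alpha_j],\qquad \chi\ge0 .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}
|I(\chi)|^2\le\Tr\,[\chi|f|^2(H)]\;\Tr\,[\chi|g|^2(H)] . \label{CS}
\end{equation}
By Eq.~(\ref{trace}), we may therefore discard any part of $\chi$ for which $\int\chi\rho$ is small. So we assume that $\chi$ is supported on points of $\mathcal R$ whose orbits exist for $|t|\le t_1$.

We make three replacements. First, Eq.~(\ref{weak}) replaces $\chi\alpha_j$ by $\varphi=\chi u_j$. Second, for $|t|\le t_1$, Eq.~(\ref{Egorov}) replaces $\varphi\,e^{itH}$ by $e^{itH}\,\varphi\circ X_{-t}$. Third, Eq.~(\ref{weak}) replaces the remaining $\alpha_j$ by $u_j$.

Each error operator is supported in a fixed bounded region. The resolvent factors it needs are supplied by $f(H)$ and $g(H)$, using cyclicity of the trace. By Eq.~(\ref{S1}), each replacement therefore costs $o(\lambda)$. The times $|t|>t_1$ contribute at most $O(\lambda)\int_{|t|>t_1}|\hat g|$. Apply Eq.~(\ref{trace}), use the invariance of $\rho\,d^3x$, and let $t_1\to\infty$. The result is
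\[
\frac{I(\chi)}{\lambda}\longrightarrow\int dt\,\hat g(t)\int dE\,f(E)e^{itE}\int d^3x\,\chi(x)\,\rho(x)\,u_j(x)\,u_j(X_t(x)) .
\]

For $\int\chi=1$, the relation $\langle I(\chi)\rangle=\int f(E)g(E')K_j(dE,dE')$ defines the positive current correlation measure $K_j$. Equations (\ref{dom}) and (\ref{CS}) justify averaging the limit. Thus $\lambda^{-1}K_j$ converges vaguely to $dE\,S_j(d\omega)$, where $\omega=E'-E$.

The Kubo--Greenwood formula, with the Fermi function $n_F$, is
\[
\mathrm{Re}\,\sigma_{jj}(\omega)=\pi e^2\int\frac{n_F(E)-n_F(E')}{E'-E}\,\delta(\omega-E'+E)\,K_j(dE,dE') .
\]
For bounded $\omega$, the thermal kernel is continuous and decays exponentially in $E$. The marginal of $K_j$ is the density of states, so Eq.~(\ref{dom}) controls large $|E|$. Finally, $\int dE\,[n_F(E)-n_F(E+\omega)]/\omega=1$. Hence $\lambda^{-1}\mathrm{Re}\,\sigma_{jj}\to\pi e^2S_j$, which is Eq.~(\ref{Kubo}).

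\section{Derivation of the low-frequency bounds}

Let $\Delta(t)=\langle\rho(0)\,|X_t(0)|^2\rangle$. Stationarity gives $\Delta''=2\sum_jC_j$, so
\begin{equation}
\bar\sigma(\eta)=\frac{\eta^2}2\int_0^\infty e^{-\eta t}\Delta(t)\,dt=\sum_j\int\frac{\eta\,S_j(d\omega)}{\omega^2+\eta^2}. \label{Abel}
\end{equation}

\subsection{Large mass}

Call a unit cube occupied if it meets $\mathcal W$. For the ensemble (\ref{Gauss}) these events have a finite range of dependence, and their probability tends to zero as $M\to\infty$. A path of $n$ cubes contains a fixed fraction of mutually independent cubes. Counting paths therefore shows that, for $M\ge M_0$, the diameter of the island through $0$ has an exponential tail. Orbits do not leave their island, so H\"older's inequality and (H2) give $\sup_t\Delta(t)<\infty$. Equation (\ref{Abel}) then gives Eq.~(\ref{ins}).

\subsection{The infinite variance fixed point}

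Let $M=0$, so that $\rho=|\bm B|/2\pi^2$ and $\bm u=-\bm B/|\bm B|$. We compare the exact drift caused by a uniform pseudomagnetic field with the amount of noise that one orbit explores. The exploration step follows the idea of the O'Donnell--Servedio inequality \cite{OS}, which was applied to Gaussian percolation in Ref.~\cite{DM}.

Put $\bm h=\frac12\bm n\times x$ for a unit vector $\bm n$. Since $q$ is even and $\int q=1$, we have $q*\bm h=\bm h$. Shifting the noise by $\varepsilon\bm h$ thus changes $\bm B$ into $\bm B+\varepsilon\bm n$. This field is again stationary and divergence free, and the argument of Appendix A applies to its flow.

For an integer $t$, let $Y=|\bm B(0)|\,\bm n\cdot X_t(0)$. Stationarity along the shifted flow gives
\[
\langle Y\rangle_\varepsilon=-t\,\langle\bm n\cdot(\bm B+\varepsilon\bm n)\rangle=-\varepsilon t .
\]
Because $|\bm u|=1$, the variable $Y$ depends on the noise in a fixed finite set of unit cubes $\square$. Differentiating the Cameron--Martin formula at $\varepsilon=0$ gives
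\begin{equation}
t=-\Bigl\langle Y\sum_\square\int_\square\bm h\cdot\bm W\Bigr\rangle . \label{CM}
\end{equation}

Let $q$ be supported in a ball of radius $R_q$. At step $n=0,\dots,t-1$, reveal the noise in all new cubes within distance $R_q+2$ of $X_n(0)$. This determines the orbit up to time $n+1$. Let $Z_n$ be the sum of $\int_\square\bm h\cdot\bm W$ over the cubes revealed at step $n$.

These cubes are determined by the earlier steps, and their noise is independent of those steps. Conditionally on the past, $Z_n$ therefore has mean zero and variance at most $C(1+|X_n(0)|^2)$. Cubes that are never revealed drop out of Eq.~(\ref{CM}), since $Y$ is determined by the revealed noise. The weight $|\bm B(0)|$ is known after step $0$, so the $Z_n$ remain orthogonal under this weight. The Cauchy--Schwarz inequality gives
\begin{equation}
t^2\le\bigl\langle|\bm B(0)|\,|X_t(0)|^2\bigr\rangle\sum_{n<t}\bigl\langle|\bm B(0)|\,Z_n^2\bigr\rangle\le C\,\Delta(t)\sum_{n<t}\,[1+\Delta(n)] .
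\end{equation}

Put $A_t=\sum_{n\le t}[1+\Delta(n)]$. Then $A_t^2-A_{t-1}^2\ge\Delta(t)A_{t-1}\ge t^2/C$, and summation gives $A_t\gtrsim t^{3/2}$. Since $\sqrt\Delta$ is Lipschitz, $\int_0^t\Delta\gtrsim t^{3/2}$ for large $t$. Restricting the time integral in Eq.~(\ref{Abel}) to $t\le1/\eta$ proves Eq.~(\ref{met}).

It follows that $\sum_j\int_{|\omega|<1}\omega^{-2}S_j(d\omega)=\infty$. Lower semicontinuity under the limit (\ref{Kubo}) then gives $\xi_{\rm loc}\to\infty$.

\subsection{Lamellar domains}

On the planes $z=z_0+n$ we have $\bm k=(-1)^nk_0\hat{\bm x}$, with $k_0^2=b_0^2-M^2$. Thus $B_z=0$ there, and no orbit crosses a plane. The sign $\varsigma=(-1)^n$ of the slab $z_0+n<z<z_0+n+1$ is conserved.

Extend $\bm k$ by zero outside $\mathcal W$. It is continuous, and its gradient is integrable by (H2). We have $2\pi^2\rho u_y=\partial_xk_z-\partial_zk_x$. The first term averages to zero against $\varsigma$ by stationarity along the planes. Integrating the second across a slab gives $\langle\rho\,u_y\varsigma\rangle=k_0/\pi^2$.

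The weight $\mathcal D=S_y(\{0\})$ is the squared norm of the projection of $u_y$ on conserved quantities, as in Mazur's inequality \cite{Mazur}. Hence $\mathcal D\ge\langle\rho\,u_y\varsigma\rangle^2/\langle\rho\rangle$, which is Eq.~(\ref{Drude}).

\end{document}
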